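# A sharp tangential maximal theorem for arbitrary radial weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilar-Hernández, Mas, Peláez and Rättyä proved that the non-tangential maximal operator is bounded on the analytic spaces $AL^q_p(\omega)$ and $AT^q_p(\omega)$ for every radial weight $\omega$. We replace their cones by much larger regions of tangential order $\alpha$, built from the moments of $\omega$. The maximal operator remains bounded for $\alpha<\min(1,q/p)$, and on $AL^q_p(\omega)$ this range is exact for every radial weight. We also characterize the two-weight inequality. For Bergman spaces with arbitrary radial weights, we characterize all admissible approach regions and all Carleson measures. Finally, for $p\ne q$ we show that $AL^q_p(\omega)=AT^q_p(\omega)$ holds only for upper doubling weights.

## 1. Known and new results

Let $\omega\ge0$ be integrable on $[0,1)$, with $\widehat\omega(r)=\int_r^1\omega>0$ for all $r<1$. Put $\omega_x=\int_0^1r^x\omega(r)\,dr$. We write $\omega\in\widehat{\mathcal D}$ if $\widehat\omega(r)\lesssim\widehat\omega(\frac{1+r}2)$.

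We use coordinates $z=e^{-t+i\theta}$, $t>0$, and write $f(t,\theta)=f(z)$. Let $m=m_\omega$ be the image of $\omega(r)r\,dr$ under $t=\log(1/r)$, and let $h(t)=1-e^{-t}$. For $0<p,q<\infty$ set
$$
\|f\|_{X(\omega)}^q=\int_0^{2\pi}\Big(\iint|f(t,\theta+uh(t))|^p\,dm(t)\,d\eta(u)\Big)^{q/p}\frac{d\theta}{2\pi}.
$$
The choice $\eta=\delta_0$ gives the average radial integrability space $X=L^q_p$. The choice $d\eta=du/2$ on $[-1,1]$ gives the tent space $X=T^q_p$, up to a constant factor in the norm. The analytic subspaces are denoted $AX(\omega)$. For $p=q$ both equal the Bergman space $A^p_\omega$.

### Previous results

Let $\Gamma_M(z)=\{\zeta:|\arg\zeta-\arg z|<M(|z|-|\zeta|)\}$. The main theorem of [1] says that $f\mapsto\sup_{\Gamma_M(\cdot)}|f|$ is bounded from $AX(\omega)$ to $X(\omega)$ for every radial weight. The case $p=q$ goes back to [9, Lemma 4.4].

We will use two other results of [1], namely Theorem 1.3 and Proposition 1.5:

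* **(A)** If $\omega\in\widehat{\mathcal D}$, then $AL^q_p(\omega)=AT^q_p(\omega)$, with equivalent quasinorms.
* **(B)** For measurable $f$, $\|f\|_{T^q_p(\omega)}\lesssim\|f\|_{L^q_p(\omega)}$ if $p\le q$. The reverse inequality holds if $q\le p$.

By [1, Theorem 1.4] and its proof, the identity in (A) fails for $(p,q)=(1,2)$ and a class $\mathcal W$ of smooth rapidly decreasing weights. Carleson measures for $A^p_\omega$ were characterized for $\omega\in\widehat{\mathcal D}$ in [10] and for $\omega\in\mathcal W$ in [8]. The later papers [12, 13] on these spaces and their endpoint versions concern two-sided doubling weights. I know of no improvement of the maximal theorem of [1] for general radial weights.

### New results

Define
$$
V(t)=\inf_{x\ge0}e^{xt}\omega_{x+1},
$$
and let $\tau(t)\in(0,t)$ be the unique solution (see §2) of
$$
V(t)^2=e\,V(t-\tau)V(t+\tau).
$$
For $z=e^{-t+i\theta}$ and $\alpha,M>0$, put
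$$
\Omega_{\alpha,M}(z)=\Big\{e^{-s+i\phi}:\ s\ge t,\ \ |\phi-\theta|\le M\tau(s)\Big(\frac{V(s)}{V(t)}\Big)^{\alpha}\Big\},
\qquad N_{\alpha,M}f(z)=\sup_{\Omega_{\alpha,M}(z)}|f|.
$$

**Theorem 1.** Let $\omega,\nu$ be radial weights, $X\in\{L^q_p,T^q_p\}$, $M>0$ and $0<\alpha<\min(1,q/p)$. The operator $N_{\alpha,M}$ built from $\omega$ is bounded from $AX(\omega)$ to $X(\nu)$ if and only if $A:=\sup_{x\ge1}\nu_x/\omega_x<\infty$. In that case
$$
\|N_{\alpha,M}f\|_{X(\nu)}\le C(p,q,\alpha,M)\,A^{1/p}\|f\|_{X(\omega)}.
$$

We will see that
$$
s-t\le\tau(s)\max\Big(1,\log\frac{V(s)}{V(t)}\Big),\qquad s\ge t. \tag{1}
$$
Hence $\Gamma_M(z)\setminus\{0\}\subset\Omega_{\alpha,M/\alpha}(z)$ for $\alpha\le1$. So the case $\nu=\omega$ contains the main theorem of [1], and it replaces the logarithm in (1) by a power. That power is optimal for each individual weight.

**Theorem 2.** For every radial weight $\omega$ and all $p,q,\alpha,M>0$,
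$$
N_{\alpha,M}:AL^q_p(\omega)\to L^q_p(\omega)\ \text{ is bounded}\iff\alpha<\min(1,q/p).
$$
The same equivalence holds for tent spaces if $q\ge p$ or $\omega\in\widehat{\mathcal D}$.

I do not claim sharpness for tent spaces when $q<p$ and $\omega\notin\widehat{\mathcal D}$.

Here are two illustrations, for small $t$, which are not used later.

* For $\omega=(1-r)^{\beta-1}$, one has $V\asymp t^\beta$ and $\tau\asymp t$.
* For $\omega=e^{-1/(1-r)}$, Laplace's method gives $V\asymp t^{3/2}e^{-1/t}$ and $\tau\asymp t^{3/2}$. Then $\Omega_{\alpha,M}(z)$ contains the entire circle of radius $|z|-C(1-|z|)^2\log\frac1{1-|z|}$.

For $p=q$ we can treat arbitrary regions and target measures. Let $(Y,\mu)$ be a finite measure space. Let $\Omega(\xi)\subset\mathbb D$, $\xi\in Y$, be nonempty sets such that $\{\xi:\Omega(\xi)\cap E\neq\emptyset\}$ is measurable for every compact $E$. Put $N_\Omega f(\xi)=\sup_{\Omega(\xi)}|f|$. For $a=e^{-s+i\phi}$ define
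$$
Q(a)=\{e^{-t+i\theta}:|t-s|\le\tau(s),\ |\theta-\phi|\le\tau(s)\},\qquad
b_a(t,\theta)=\frac{\chi_{Q(a)}(t,\theta)}{\tau(s)V(t)}.
$$

**Theorem 3.** Let $\omega$ be any radial weight and $0<p\le p_1<\infty$. Then $N_\Omega:A^p_\omega\to L^{p_1}(\mu)$ is bounded if and only if
$$
\sup_{1/2\le|a|<1}\int_Y(N_\Omega b_a)^{p_1/p}\,d\mu<\infty.
$$
In particular, for a finite measure $\mu$ on $\mathbb D$, the embedding $A^p_\omega\subset L^{p_1}(\mu)$ is bounded if and only if
$$
\int_{Q(a)}V^{-p_1/p}\,d\mu\lesssim\tau(s)^{p_1/p},\qquad |a|=e^{-s}\ge\tfrac12 .
$$

**Theorem 4.** Let $p\ne q$. Then $AL^q_p(\omega)=AT^q_p(\omega)$ if and only if $\omega\in\widehat{\mathcal D}$.

### Tools and credit

Let $\mathcal M$ be the centred Hardy–Littlewood operator in $\theta$, acting on periodic functions. As in [1], we use the Fefferman–Stein theorem [6]: $\mathcal M$ is bounded on $L^Q(\mathbb T;L^P(\Sigma))$ for $1<P,Q<\infty$, with a constant independent of the $\sigma$-finite measure space $\Sigma$. The case of general $\Sigma$ follows from that of $\ell^P$ by approximation.

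Proposition 8 is a weight-adapted form of Peetre's maximal inequality [11], which corresponds to standard weights. Approximation of log-convex functions by sums of exponentials goes back to Erdős–Kővári [5]; see also [2]. Related block decompositions for general radial measures appear in [7]. The superposition in §4 is in the spirit of Christ–Seeger [3], and §5 adapts the level-set decomposition of [4].

## 2. The geometry of a radial weight

Put $\mathcal L(x)=\int e^{-xt}dm(t)=\omega_{x+1}$ and $\psi=\log V$. Since $0<m((0,t])\le V(t)\le\mathcal L(0)$, the function $\psi$ is finite. It is concave and nondecreasing, and $\psi(0+)=-\infty$ because $\mathcal L(x)\to0$ as $x\to\infty$. Moreover,
$$
\log\mathcal L(x)=\max_{t>0}\,(\psi(t)-xt),\qquad x\ge0. \tag{2}
$$
Indeed, "$\ge$" holds by definition. Equality holds at $t=-\mathcal L'(x)/\mathcal L(x)\in(0,\infty)$, because $\log\mathcal L$ is convex. Taking $x=0$ shows that $V(t)=\mathcal L(0)$ for large $t$.

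The *defect* of a concave function $\varphi$ on $[a,b]$ is
$$
2\varphi\big(\tfrac{a+b}2\big)-\varphi(a)-\varphi(b)=\int_{(a,b)}\min(v-a,b-v)\,(-\varphi'')(dv).
$$
It is unchanged by adding an affine function. A positive defect increases strictly when the interval is enlarged at both ends. We will repeatedly use the following observation.

> **(∗)** A concave function that is monotone on an interval changes across it by at least its defect.

Since $\psi(0+)=-\infty$, there is a unique $\tau(s)\in(0,s)$ such that $\psi$ has defect $1$ on $I(s)=[s-\tau(s),s+\tau(s)]$. No $I(s)$ lies in the interior of another. Thus $\tau$ is $1$-Lipschitz.

Write $\tau=\tau(s)$ and define
$$
x_s=\frac{\psi(s+\tau)-\psi(s-\tau)}{2\tau},\qquad \ell_s(t)=\psi(s)+x_s(t-s).
$$
The endpoints of $I(s)$ are nondecreasing in $s$, so $x_s$ is nonincreasing.

The concave function $\psi-\ell_s$ equals $0$ at $s$ and $-1/2$ at $s\pm\tau$. Hence
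$$
|\psi-\ell_s|\le\tfrac12\ \text{ on }I(s),\qquad
\psi(t)\le\ell_s(t)+1-\frac{|t-s|}{2\tau}\ \text{ for all }t>0. \tag{3}
$$
Outside $I(s)$ the term $+1$ can be dropped. Also $x_s\ge1/(2\tau)$, since $\psi(s+\tau)\ge\psi(s)$. Thus $\psi(s)-\psi(t)\ge(s-t)/\tau$ for $t\le s-\tau$, which proves (1).

**Lemma 5.**

(a) For every $s>0$,
$$
\int e^{-\ell_s(t)+|t-s|/(2\tau(s))}\,dm(t)\le2e,\qquad \int_{|t-s|\le5\tau(s)}e^{-\ell_s(t)}\,dm(t)\ge\tfrac12 .
$$

(b) There is an absolute constant $C_0$ with the following property. If $\tau\ge\delta/2$ on an interval $H$ of length at most $20\delta$, then $|x_s-x_t|\le C_0/\delta$ and $|\psi(t)-\ell_s(t)|\le C_0$ for all $s,t\in H$.

(c) If $x_s\tau(s)$ is bounded as $s\to0$, then $m((0,t])\asymp V(t)$ for small $t$.

*Proof.* (a) For $x=x_s\pm1/(2\tau)\ge0$, (2) and (3) give $e^{xs}\mathcal L(x)\le eV(s)$. Adding these two inequalities proves the first estimate. By the definition of $V$, we have $\int e^{-\ell_s}dm\ge1$. The range $|t-s|>5\tau$ contributes at most $2e^{-3/2}<1/2$.

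(b) Let $s,s'\in H$ with $|s-s'|\le\delta/2$. By (3), $|\ell_s-\ell_{s'}|\le1$ on an interval of length $\delta/2$ that meets $H$. So $|x_s-x_{s'}|\le4/\delta$, and $|\ell_s-\ell_{s'}|\le81$ on $H$. Join $s$ to $t$ by at most $40$ such steps and use $\ell_t(t)=\psi(t)$.

(c) Every small $t$ equals $s+5\tau(s)$ for some small $s$. By (a), $m((0,t])\ge\frac12e^{-5x_s\tau(s)}V(s)$. By (3), $V(t)\le e^{5x_s\tau(s)}V(s)$. ∎

### Blocks

Choose $t_0$ with $V=\mathcal L(0)$ on $J_0=[t_0,\infty)$. The map $s\mapsto s+\tau(s)$ is onto $(0,\infty)$, so we can successively choose intervals
$$J_k=[t_k,t_{k-1}]=I(c_k),\qquad k\ge1.$$
Since $\tau$ is positive and continuous, $t_k\to0$. Put $J_{-1}=\emptyset$. Then
$$
I(s)\subset J_{k-1}\cup J_k\cup J_{k+1}\qquad(s\in J_k), \tag{4}
$$
$$
V(t)/V(s)\le e^{1+k-j}\qquad(t\in J_j,\ s\in J_k,\ t\le s,\ k\le j), \tag{5}
$$
$$
\sum_k\sup_{t\in J_k}e^{-xt}V(t)\le C\mathcal L(x)\qquad(x\ge0), \tag{6}
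$$
$$
\int_{J_k}\frac{dm_\nu}{V}\le CA\qquad(k\ge0). \tag{7}
$$

Property (4) holds because no block lies in the interior of $I(s)$. Property (5) is (∗) applied to $\psi$. For (6), apply (∗) to $\psi(t)-xt$ on each side of its maximum (2): the terms are dominated by a geometric series. For (7) with $k\ge1$, use $1/V\le e^{1/2-\ell_{c_k}}$ on $J_k$, the definition of $A$, and Lemma 5(a). For $k=0$, use $V=\mathcal L(0)$.

**Lemma 6.** If $\varphi$ is convex and nonincreasing on $(0,\infty)$, then
$$
\sum_k\sup_{J_k}\,(e^\varphi V)\le C\int e^\varphi\,dm
$$
with an absolute constant $C$.

*Proof.* Fix $[a,b]\subset(0,\infty)$. Divide it into consecutive intervals $H_1,\dots,H_n$ on which $-\varphi$ has defect $1$, except that the last defect may be smaller. Let $\lambda_i$ be a supporting line of $\varphi$ at the midpoint of $H_i$. Its slope is nonpositive, and $0\le\varphi-\lambda_i\le1$ on $H_i$.

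By (∗), $\varphi(t)-\lambda_i(t)$ is at least the number of intervals of defect $1$ lying between $H_i$ and $t$. Therefore
$$
e^\varphi\le e\sum_ie^{\lambda_i}\ \text{ on }[a,b],\qquad \sum_ie^{\lambda_i}\le Ce^\varphi\ \text{ on }(0,\infty).
$$
Apply (6) to each $e^{\lambda_i}$ and sum. Then let $a\to0$ and $b\to\infty$. ∎

## 3. Proof of Theorem 1

The key step is a pointwise three-lines theorem along curves.

**Lemma 7.** Let $f$ be analytic in $\mathbb D$, let $\sigma>0$, and let $\gamma:(0,\infty)\to\mathbb R$ be $1$-Lipschitz. Put $G(t)=\mathcal M(|f(t,\cdot)|^\sigma)(\gamma(t))$. Unless $f(t,\gamma(t))\equiv0$, there is a finite, convex, nonincreasing $\varphi$ with
$$
\tfrac13|f(t,\gamma(t))|^\sigma\le e^{\varphi(t)}\le G(t),\qquad t>0.
$$

*Proof.* Let $0<a<t<b$ and write $t=(1-\lambda)a+\lambda b$. The Poisson kernels of the strip $(a,b)\times\mathbb R$ at level $t$ are $(1-\lambda)P_a$ and $\lambda P_b$, where
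$$
P_a(y)=\frac{\sin\pi\lambda}{2(1-\lambda)(b-a)\big(\cosh\frac{\pi y}{b-a}-\cos\pi\lambda\big)},
$$
and $P_b$ is obtained by replacing $\lambda$ with $1-\lambda$. Both are even probability densities, decreasing in $|y|$.

The function $\log|f|$ is subharmonic and bounded above on the closed strip. Poisson majorization and Jensen's inequality give
$$
|f(t,\cdot)|^\sigma\le\big(P_a*|f(a,\cdot)|^\sigma\big)^{1-\lambda}\big(P_b*|f(b,\cdot)|^\sigma\big)^{\lambda}.
$$
We have
$$P_a(0)=\frac{\cot(\pi\lambda/2)}{2(1-\lambda)(b-a)}\le\frac1{t-a}.$$
A translate of $P_a$ by at most $t-a$ is bounded by $P_a((|y|-(t-a))_+)$. This majorant is even, nonincreasing in $|y|$, and has integral at most $3$. Since $|\gamma(t)-\gamma(a)|\le t-a$, it follows that
$$(P_a*|f(a,\cdot)|^\sigma)(\gamma(t))\le3G(a).$$
The same holds at $b$. Hence
$$
|f(t,\gamma(t))|^\sigma\le3G(a)^{1-\lambda}G(b)^\lambda .
$$
Also $|f(t,\gamma(t))|^\sigma\le G(t)$.

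Let $\varphi$ be the convex envelope of $\log G$. Its value at $t$ is the infimum of $(1-\lambda)\log G(a)+\lambda\log G(b)$ over all convex combinations $t=(1-\lambda)a+\lambda b$. It therefore satisfies both asserted inequalities. It is finite at some point, hence everywhere. It is bounded above as $t\to\infty$, hence nonincreasing. ∎

**Proposition 8.** Let $f$ be analytic and $0<\sigma<\min(p,q)$. Put
$$
F_k(u,\theta)=\sup_{s\in J_k,\ y\in\mathbb R}\frac{|f(s,\theta+uh(s)+y)|^p\,V(s)}{(1+|y|/\tau(s))^{p/\sigma}} .
$$
Then
$$
\Big\|\int\sum_kF_k(u,\cdot)\,d\eta(u)\Big\|_{L^{q/p}(\mathbb T)}\le C(p,q,\sigma)\|f\|^p_{X(\omega)}. \tag{8}
$$

*Proof.* Let $R_k(u,\theta)=\sup_{t\in J_k}|f(t,\theta+uh(t))|^pV(t)$, with $R_{-1}=0$. Apply Lemma 7 with $\gamma=\theta+uh$, and then Lemma 6 to $p\varphi/\sigma$. This gives
$$
\sum_kR_k(u,\theta)\le C\int\Big[\mathcal M(|f(t,\cdot)|^\sigma)(\theta+uh(t))\Big]^{p/\sigma}dm(t).
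$$
The operator $\mathcal M$ commutes with translations. The Fefferman–Stein theorem, with $P=p/\sigma$, $Q=q/\sigma$ and the measure $m\times\eta$, therefore gives (8) with $R_k$ in place of $F_k$.

Fix $s\in J_k$ and $y\in\mathbb R$. The function $|f|^\sigma e^{\sigma\ell_s/p}$ is subharmonic in the half-plane $t>0$. Average it over the disc of radius $\tau(s)$ centred at $(s,\theta+uh(s)+y)$. Each point of this disc has the form $(t,\theta'+uh(t))$, with $t\in I(s)$ and $|\theta'-\theta|\le|y|+2\tau(s)$. Put $S_k=R_{k-1}+R_k+R_{k+1}$. By (3) and (4),
$$
\big(|f(s,\theta+uh(s)+y)|^pV(s)\big)^{\sigma/p}\le\frac C{\tau(s)}\int_{|\theta'-\theta|\le|y|+2\tau(s)}S_k(u,\theta')^{\sigma/p}\,d\theta'.
$$
Thus $F_k\le C[\mathcal M(S_k^{\sigma/p})]^{p/\sigma}$. A second application of the Fefferman–Stein theorem, now in the variables $(k,u)$, proves (8). ∎

In particular, point evaluations are locally uniformly bounded on $AX(\omega)$. By Fatou's lemma these spaces are complete.

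*Proof of Theorem 1.* Choose $\sigma$ with $\alpha p<\sigma<\min(p,q)$, and put $\varepsilon=1-\alpha p/\sigma>0$.

Let $t\in J_j$, and consider the region with vertex $(t,\theta+uh(t))$. Write a point of it as $(s,\theta+uh(s)+y)$, with $s\in J_k$ and $k\le j$. Put $\rho=V(s)/V(t)\ge1$. By (1),
$$
|y|\le M\tau(s)\rho^\alpha+(s-t)\le C\tau(s)\rho^\alpha .
$$
At this point, therefore,
$$|f|^p\le CF_k(u,\theta)\frac{\rho^{\alpha p/\sigma}}{V(s)}=CF_k(u,\theta)\frac{\rho^{-\varepsilon}}{V(t)}.$$
By (5),
$$
N_{\alpha,M}f(t,\theta+uh(t))^p\le\frac C{V(t)}\sum_{k\le j}e^{-\varepsilon(j-k)}F_k(u,\theta).
$$
Integrate over $J_j$ against $m_\nu$, use (7), and sum in $j$. The result is at most $CA\sum_kF_k(u,\theta)$. Now (8) gives the asserted estimate.

Conversely, testing on $z^n$ gives $\nu_{np+1}\lesssim\omega_{np+1}$ for all $n\ge0$. Moments decrease, and log-convexity gives $\mathcal L(x+p)/\mathcal L(x)\ge\mathcal L(p)/\mathcal L(0)$. Hence $A<\infty$. ∎

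## 4. Proof of Theorem 2

### Test polynomials

Fix an integer $B\ge2/\min(p,q)$ and put $c_*=1/(48(1+pB))$. Write $\tau=\tau(s)$. Let $K,n$ be positive integers with $c_*/2\le Kn\tau\le c_*$. Define
$$
g(z)=g_{s,K,n}(z)=V(s)^{-1/p}\,w^{\lceil x_s/p\rceil}\Big(\frac1K\sum_{j=0}^{K-1}w^{nj}\Big)^B,\qquad w=e^sz .
$$
Let $\langle\theta\rangle=\operatorname{dist}(\theta,2\pi\mathbb Z)$. Summing the geometric series gives
$$
\Big|\frac1K\sum_{j<K}v^j\Big|\le\frac{C\max(1,|v|)^{K-1}}{1+K\langle\arg v\rangle}.
$$
Since $p+pBn(K-1)\le1/(4\tau)$, we obtain
$$
|g(t,\theta)|^p\le Ce^{-\ell_s(t)+|t-s|/(4\tau)}(1+K\langle n\theta\rangle)^{-pB}. \tag{9}
$$
In the other direction,
$$
|g(t,\theta)|^p\ge ce^{-\ell_s(t)}\qquad\text{if }\ |t-s|+\operatorname{dist}\big(\theta,\tfrac{2\pi}n\mathbb Z\big)\le12\tau, \tag{10}
$$
because there $|w^{nj}-1|\le e^{1/4}-1<1/2$ for all $j<K$.

Write $\Phi f(\theta)=\int|f(t,\theta)|^pdm(t)$. By (9) and Lemma 5(a),
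$$
\Phi g(\theta)\le W(n\theta),\quad\text{where } W(\theta)=C(1+K\langle\theta\rangle)^{-pB},
\qquad\text{and so}\quad \|g\|^q_{L^q_p(\omega)}\le\frac CK. \tag{11}
$$
The constants in (9)–(11) depend only on $p$ and $q$.

By (3) and (9), $|g|^p\le CV(t)^{-1}e^{-|t-s|/(4\tau)}$. Hence $g\to0$ uniformly on compact subsets of $\mathbb D$ as $s\to0$.

### A lower bound valid for every weight

Write $N=N_{\alpha,M}$.

**Lemma 9.** There is $c\in(0,1]$ with the following property. For every $\Lambda>C_0$ there are arbitrarily small $s$, and numbers $y_0=y_0(s)\in[0,10\Lambda]$, such that every $g=g_{s,K,n}$ satisfies
$$
\Phi(Ng)(\theta)\ge ce^{-y}\quad\text{whenever}\quad y\in[y_0,y_0+\Lambda],\quad \operatorname{dist}\big(\theta,\tfrac{2\pi}n\mathbb Z\big)\le c\,\tau(s)e^{\alpha y}.
$$

*Proof.* Let $\phi$ be a point of $\frac{2\pi}n\mathbb Z$ nearest to $\theta$.

*Case 1: $x_s\tau(s)$ is bounded as $s\to0$.* Take any small $s$, and $y_0=0$. Choose $t_y\le s$ with $V(t_y)=e^{-y}V(s)$. For $t\le t_y$, the region with vertex $(t,\theta)$ contains $(s,\phi)$, provided $c\le M$. By (10) and Lemma 5(c),
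$$\Phi(Ng)(\theta)\gtrsim m((0,t_y])/V(s)\gtrsim e^{-y}.$$

*Case 2: $\limsup_{s\to0}x_s\tau(s)=\infty$.* Choose an arbitrarily small $s_0$ with $x_{s_0}\tau(s_0)\ge16\Lambda$. Put $\delta_j=2^{-j}\tau(s_0)$. Let $s_j$ be the largest $s\le s_0$ with $\tau(s)=\delta_j$, and put $\kappa_j=x_{s_j}\delta_j$.

Then $\tau\ge\delta_j$ on $[s_j,s_0]$. Monotonicity of $x_s$ gives $\kappa_{j+1}\ge\kappa_j/2$. The Lipschitz property gives $s_0-s_j\ge15\delta_j$ for $j\ge4$.

Stop at the first $j\ge4$ at which one of the following holds:
$$
\text{(i) }\ \kappa_j\le2\Lambda,\qquad\qquad\text{(ii) }\ s_j-s_{j+1}\ge5\delta_j .
$$
Such a $j$ exists. Indeed, whenever (ii) fails, Lemma 5(b) on $[s_{j+1},s_j]$ gives $\kappa_{j+1}\le(\kappa_j+C_0)/2$, and iterating this forces (i). At the stopping index we still have $\kappa_j\ge\Lambda$.

Put $s=s_j$ and $\delta=\delta_j$. If (i) holds, take $y_0=5\kappa_j$ and $H=[s,s+11\delta]$. Otherwise take $y_0=0$ and $H=[s-5\delta,s+6\delta]$. In both cases $\tau\ge\delta/2$ on $H$.

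Let $t>0$ with $|t-s|\le5\delta$, and let $y\in[y_0,y_0+\Lambda]$. Since $\Lambda/x_s\le\delta$, the point $s'=t+y/x_s$ lies in $H$. By Lemma 5(b) and (3),
$$
\psi(s')-\psi(t)\ge y-C_0-1 .
$$
So for small $c$, independent of $\Lambda$, the region with vertex $(t,\theta)$ contains $(s',\phi)$. By (10),
$$Ng(t,\theta)^p\gtrsim e^{-\ell_s(s')}=e^{-y}e^{-\ell_s(t)}.$$
Integrate in $t$ and use Lemma 5(a). ∎

*Proof of Theorem 2.* The regions increase with $\alpha$. By Theorem 1, it suffices to prove unboundedness for $\alpha=\min(1,q/p)$.

Fix a large $\Lambda$ and let $K=\lceil e^{11\Lambda}\rceil$. Take a sufficiently small $s$ from Lemma 9, and put $n=\lfloor c_*/(K\tau(s))\rfloor$. Then $c\tau(s)e^{\alpha y}<\pi/n$ for $y\le11\Lambda$. In each of the $n$ periods, substitute $\theta=c\tau(s)e^{\alpha y}$. This gives
$$
\int_0^{2\pi}\Phi(Ng)^\alpha\,d\theta\gtrsim n\tau(s)\int_{y_0}^{y_0+\Lambda}dy\gtrsim\frac\Lambda K, \tag{12}
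$$
with constants independent of $\Lambda$ and $s$.

*The case $q\le p$.* Here $\alpha=q/p$. By (11) and (12), $\|Ng\|^q_{L^q_p(\omega)}\gtrsim\Lambda\|g\|^q_{L^q_p(\omega)}$, so $N$ is unbounded. For $q=p$ this covers the tent space too. For $q<p$ and $\omega\in\widehat{\mathcal D}$, boundedness on the tent space would imply boundedness on $AL^q_p(\omega)$, by (A) and (B).

*The case $q>p$.* Here $\alpha=1$. Keep $\Lambda$ and $K$ fixed. Let $g_i$ be test polynomials as above with $s\to0$, so that their parameters $n_i$ tend to infinity. Write $\|\cdot\|_p$ for the quasinorm of $L^p_p(\omega)$. By (12), $\|Ng_i\|_p^p\ge c_1\Lambda/K$.

For every fixed polynomial $f$,
$$
\liminf_i\|N(f+g_i)\|_p^p\ge\|Nf\|_p^p+c_1\Lambda/K,\qquad
\Phi(f+g_i)(\theta)\le\Phi f(\theta)+W(n_i\theta)+o(1),
$$
where $o(1)$ is uniform in $\theta$. To see this, split the integrals at $t=t_*$. On $t\ge t_*$, both $g_i$ and $Ng_i$ tend to zero uniformly. On $t<t_*$, both $|f|$ and $Nf$ are at most $\|f\|_\infty$, and $m((0,t_*))\to0$ as $t_*\to0$. Now use the subadditivity of $N$ and the inequality $(a+b)^p\le(1+\epsilon)a^p+C_\epsilon b^p$.

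Let $\overline W\le C/K$ be the mean of $W$. The functions $W_i(\theta)=W(n_i\theta)-\overline W$ tend weakly to zero in $L^2(\mathbb T)$. We can therefore choose a subsequence inductively so that $f_k=g_1+\dots+g_k$ satisfies
$$
\|Nf_k\|_p^p\ge c_1k\Lambda/K-1,\qquad \Phi f_k\le1+k\overline W+\sum_{i\le k}W_i,
$$
and $|\int W_iW_j\,d\theta|\le2^{-j}$ for $i<j$.

The averages $k^{-1}\sum_{i\le k}W_i$ are uniformly bounded and tend to zero in $L^2$, hence also in $L^{q/p}$. Using (B) for the tent space, we obtain for both choices of $X$
$$
\limsup_k k^{-1}\|f_k\|^p_{X(\omega)}\le C/K .
$$
By Hölder's inequality and Fubini's theorem, $\|Nf_k\|_{X(\omega)}\ge\|Nf_k\|_p$. Thus $\|N\|^p\gtrsim\Lambda$, and $\Lambda$ is arbitrary. ∎

## 5. Proof of Theorem 3

*Necessity.* Let $|a|=e^{-s}\ge1/2$. If $\tau(s)\le c_*$, take $n=1$ and $K=\lfloor c_*/\tau(s)\rfloor$. By (3), (10) and (11), a rotation $g$ of $g_{s,K,1}$ satisfies
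$$
|g|^p\gtrsim\tau(s)b_a,\qquad\|g\|^p_{A^p_\omega}\lesssim\tau(s).
$$
This gives the testing condition. If $\tau(s)>c_*$, then $s\in[c_*,\log2]$. For these $s$ the functions $b_a$ are uniformly bounded, and $\mu$ is finite.

*Sufficiency.* Let $\|f\|_{A^p_\omega}=1$. We show that
$$
|f|^p\le C+\sum_i\lambda_ib_{a_i},\qquad |a_i|\ge\tfrac12,\quad\lambda_i\ge0,\quad\sum_i\lambda_i\le C. \tag{13}
$$
Applying $N_\Omega$ and Minkowski's inequality in $L^{p_1/p}(\mu)$ then finishes the proof.

Define the lower semicontinuous functions
$$
E_k(\theta)=\sup\{|f(s,\phi)|^pV(s):s\in J_k,\ |\phi-\theta|<\tau(s)\}.
$$
Proposition 8 with $q=p$ and $\eta=\delta_0$ gives $\sum_k\int E_k\,d\theta\le C$. It suffices to treat blocks $J_k\subset(0,\log2]$, since the others correspond to a fixed compact disc, where $|f|\le C$.

Let $H$ be one of the two closed halves of $J_k$, and let $t_*$ be the endpoint it shares with $J_k$. For $s\in H$,
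$$
\tau(s)\ge\tau(c_k)-|s-c_k|=|s-t_*| .
$$
So $I(s)$ contains the segment joining $t_*$ to $s$.

Fix $j\in\mathbb Z$ and a component $O$ of the open set $\{E_k>2^j\}\subset\mathbb T$. Let
$$Z=\{(s,\phi)\in H\times O:|f(s,\phi)|^pV(s)>2^j\}.$$
For $(s,\phi)\in Z$, the open arc of radius $\tau(s)$ about $\phi$ lies in $O$, so $\tau(s)\le|O|$.

If $Z\neq\emptyset$, let $s^*$ be the point of $H$ farthest from $t_*$ with $\tau(s^*)\le|O|$. Then $Z\subset I(s^*)\times O$. This product is covered by at most $|O|/\tau(s^*)$ boxes $Q(a)$ with $|a|=e^{-s^*}$. Give each of them the coefficient $\lambda=2^{j+1}\tau(s^*)$.

Do this for all $k,H,j,O$. Every point in these blocks at which $2^j<|f|^pV\le2^{j+1}$ lies in a box of level $j$, and there $|f|^p\le\lambda b_a$. The coefficients sum to at most
$$
2\sum_k\sum_j2^{j+1}|\{E_k>2^j\}|\lesssim\sum_k\int E_k\,d\theta\le C .
$$
This proves (13). The assertion about embeddings is the case $Y=\mathbb D$, $\Omega(\xi)=\{\xi\}$. ∎

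## 6. Proof of Theorem 4

Sufficiency is (A). Suppose that the two spaces coincide. Their quasinorms are then equivalent, by the closed graph theorem. We first show that
$$
\tau(s)\gtrsim s\qquad\text{for small }s. \tag{14}
$$

Otherwise $\epsilon=\tau(s)/s\to0$ along a sequence $s\to0$. Write $\tau=\tau(s)$ and take $g=g_{s,K,1}$ with $K=\lfloor c_*/\tau\rfloor$. By (10), (11) and Lemma 5(a),
$$\|g\|^p_{L^q_p(\omega)}\asymp\tau^{p/q}.$$
On the other hand, $\|g\|^p_{T^q_p(\omega)}=\|\Psi\|_{L^{q/p}(\mathbb T)}$, where
$$
\Psi(\theta)=\int\frac1{2h(t)}\int_{|\phi-\theta|<h(t)}|g(t,\phi)|^p\,d\phi\,dm(t).
$$

If $q<p$, restrict the integration to $|t-s|\le5\tau$ and $|\phi|\le\tau$. By (10) and Lemma 5(a), $\Psi\gtrsim\epsilon$ on $|\theta|\le s/4$. Hence
$$\|\Psi\|_{q/p}\gtrsim\epsilon^{1-p/q}\tau^{p/q}.$$
This contradicts the equivalence of quasinorms.

If $q>p$, use (9) and Lemma 5(a), splitting the integral at $t=s/2$. This gives
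$$\|\Psi\|_\infty\lesssim\epsilon+e^{-1/(8\epsilon)}\lesssim\epsilon.$$
Also $\|\Psi\|_1\lesssim\tau$. Hence $\|\Psi\|_{q/p}\lesssim\epsilon^{1-p/q}\tau^{p/q}$, again a contradiction. So (14) holds.

By (14), a bounded number of applications of Lemma 5(b) gives $x_{s/2}\le x_s+C/s$ for small $s$. Summing dyadically and using monotonicity, we get $x_s\lesssim1/s$. In particular $x_s\tau(s)$ is bounded, so $m((0,s])\asymp V(s)$ by Lemma 5(c). By (3),
$$\psi(2s)\le\psi(s)+sx_s+1\le\psi(s)+C.$$
Therefore $m((0,2s])\lesssim m((0,s])$ for small $s$, which is equivalent to $\omega\in\widehat{\mathcal D}$. ∎
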